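\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{mainthm}{Theorem \ref{main}}
\newtheorem*{zerothm}{Theorem \ref{zero}}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\db}{\overline{\delta}}
\DeclareMathOperator{\Ind}{Ind}

\begin{document}

\title[Higher-Order Degrees and the Thurston Norm]{Higher-Order Degrees of 3-Manifolds Virtually Equal the Thurston Norm}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

\subsection{Summary of Results}

Let $X$ be a compact, connected, orientable 3-manifold with empty or toroidal boundary, and let $\psi\in H^1(X;\Z)$. Harvey \cite{Ha} used the rational derived series of $\pi_1X$ to define the higher-order degrees $\db_n(\psi)$; see Cochran \cite{Co} for the case of knots. Her main theorem \cite[Theorem 10.1]{Ha} compares them with the Thurston norm:
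\begin{equation}\label{harvey}
\db_n(\psi)\le\|\psi\|_T\qquad(n\ge1),
\end{equation}
with equality for fibered classes. The degree $\db_0$ is McMullen's Alexander norm \cite{Mc}, which obeys the same bound when $\beta_1(X)\ge2$.

The inequality can be strict for all $n$, as it is for a nontrivial knot with Alexander polynomial one. Moreover, no fixed $n$ does as well as the whole sequence \cite[Theorem 11.1]{Ha}. We prove that both defects disappear in a finite cover. There \eqref{harvey} is an equality for every class, and the metabelian degree $\db_1$ already attains it.

\begin{mainthm}
Let $X\ncong S^1\times D^2$ be an irreducible 3-manifold with infinite fundamental group and empty or toroidal boundary. Then $X$ has a finite cover $X'$ with the following properties.
\begin{enumerate}
\item $\db_n(\psi)=\|\psi\|_T$ for all $n\ge1$ and all $\psi\in H^1(X';\Z)$.
\item There is a character $\alpha:H_1(X';\Z)\to\C^*$ of finite order such that $\deg_\psi\tau^\alpha(X')=\|\psi\|_T$ for all $\psi\in H^1(X';\Z)$.
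\end{enumerate}
\end{mainthm}

Here $\tau^\alpha$ is the multivariable Reidemeister torsion twisted by $\alpha$. For $\beta_1\ge2$ it is the $\alpha$-twisted Alexander polynomial. Thus (2) says that Turaev's refinement \cite{Tu} of McMullen's inequality, which retains the torsion subgroup of $H_1$, is also virtually an equality. For the two kinds of irreducible manifold that we exclude, the Thurston norm vanishes and (1) is trivial.

The range $n\ge1$ is optimal, and the character in (2) cannot be omitted.

\begin{zerothm}
There is a closed aspherical 3-manifold in every finite cover of which $\db_0$ vanishes identically and the Thurston norm does not.
\end{zerothm}

This example is a graph manifold. We do not decide whether every \emph{hyperbolic} 3-manifold has a finite cover in which $\db_0=\|\cdot\|_T$.

Several earlier theorems recover the Thurston norm from a degree. Friedl and Vidussi \cite{FV}, and Friedl and Nagel \cite{FN} for graph manifolds, use twisted torsion for representations whose dimension depends on $X$. Friedl and L\"uck \cite{FL} use the universal cover or, when $X$ is not a closed graph manifold, a sufficiently large elementary amenable quotient of $\pi_1X$. Outside the class of closed graph manifolds, Agol's fibering theorem \cite{Ag1} gives a finite cover in which \eqref{harvey} is an equality for the classes \emph{pulled back from $X$}. That cover usually has new cohomology, for which another cover is needed, and so on. The content of Theorem \ref{main} is that one cover works for all of its own classes, with a representation of dimension one and a quotient of derived length two. For graph manifolds, part (2) is essentially due to Nagel \cite{Na}.

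\subsection{Outline of Paper}

Section \ref{prelim} collects definitions and quoted results. In Section \ref{hyperplanes} we find, for a hyperbolic manifold, a cover in which every rational hyperplane of $H^1$ contains a fibered class. In Section \ref{flat} we use this property to build further covers that unwrap prescribed elements of the Alexander module but create no new cohomology. In Section \ref{lower} we start from an order $n$ at which the Thurston norm is detected, and use these covers to lower $n$ one step at a time. In Section \ref{equality} we glue along tori and prove Theorem \ref{main}. Section \ref{example} contains the example.

\section{Degrees and Torsion}\label{prelim}

Unless they are obtained by cutting along a surface, our 3-manifolds are compact, connected and orientable, with empty or toroidal boundary. \emph{Hyperbolic} means that the interior has a complete hyperbolic metric of finite volume. A \emph{character} is a homomorphism to $\C^*$ of finite order.

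Let $G=\pi_1X$. Put $G_r^{(0)}=G$, let $G_r^{(n+1)}$ be the kernel of $G_r^{(n)}\to H_1(G_r^{(n)};\Q)$, and put $\Gamma_n=G/G_r^{(n+1)}$. We always write
\[
K=G_r^{(1)},\qquad H=G/K=H_1(X;\Z)/\text{torsion},
\]
and we decorate these letters in the same way as the manifold. If $X$ fibers and $\beta_1(X)\ge2$, then $K$ has infinite index in a surface group. In that case $K$ is free, and $G_r^{(n+1)}$ is the ordinary derived subgroup $K^{(n)}$.

The rings $\Z\Gamma_n$ and $\C\Gamma_n$ are Ore domains. For primitive $\psi$, inverting the nonzero elements of $\Z\Gamma_n$ supported in $\ker\psi$ gives a skew Laurent polynomial ring $\mathbb K_n[t^{\pm1}]$ over a skew field. The degree $\db_n(\psi)$ is the $\mathbb K_n$-dimension of $H_1(X;\mathbb K_n[t^{\pm1}])$ if this is finite, and is $0$ otherwise. It is extended homogeneously to all $\psi$. The dimension is finite exactly when the rank $r_n(X)$ of $H_1(X;\Z\Gamma_n)$ is zero.

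For $0\ne f\in\C\Gamma_n$, let $\deg_\psi f$ be the difference between the largest and smallest values of $\psi$ on the support of $f$. This extends to a homomorphism on $K_1$ of the quotient field. Given a character $\alpha$ of $G$, let $\tau_n^\alpha(X)$ be the Reidemeister torsion over that field for the coefficient system $g\mapsto\alpha(g)g$. It is \emph{defined} when the chain complex is acyclic. We write $\tau^\alpha=\tau_0^\alpha$, and normalize so that the circle has torsion $(t-1)^{-1}$.

\begin{proposition}\label{torsion}
Let $\psi\in H^1(X;\Z)$.
\begin{enumerate}
\item If $\tau^\alpha$ is defined, so is $\tau^\alpha_n$, and $\deg_\psi\tau^\alpha\le\deg_\psi\tau_n^\alpha\le\|\psi\|_T$.
\item If $\tau_n^1$ is defined, then $r_n(X)=0$ and $\deg_\psi\tau_n^1\le\db_n(\psi)$.
\item If $\tau^\alpha$ is defined and $\beta_1(X)\ge2$, then $\tau^\alpha\in\C[H]$. In particular $\psi\mapsto\deg_\psi\tau^\alpha$ is a seminorm.
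\end{enumerate}
\end{proposition}

Part (1) is \cite[Theorems 1.2 and 1.3]{Fr}, which extend \eqref{harvey} and the monotonicity theorem of \cite{Ha2}. Part (2) holds because, for primitive $\psi$, the degree of the torsion is $\sum_{i\le2}(-1)^{i+1}\dim H_i(X;\mathbb K_n[t^{\pm1}])$ \cite[Theorem 1.1]{Fr}. For (3) see \cite{Tu} or \cite[Section 3]{FH}.

We use the standard gluing formulas for a coefficient system $\varphi$ with values in the units of a skew field. A torus on which $\varphi$ is nontrivial is acyclic and has trivial torsion. Hence torsion is multiplicative when acyclic pieces are glued along such tori. The Thurston norm is additive under gluing along incompressible tori \cite[Proposition 3.5]{EN}. Finally, for an oriented circle bundle with fiber $h$ over an orientable surface $B$, with $\chi(B)\le0$ and $\varphi(h)\ne1$, we have
\begin{equation}\label{seifert}
\tau=(\varphi(h)-1)^{-\chi(B)},\qquad\|\psi\|_T=-\chi(B)\,|\psi(h)|.
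\end{equation}

A rational class is \emph{fibered} if a positive multiple of it is induced by a fibration over $S^1$. These classes are the rational points of the \emph{fibered cones}, which are the open cones over certain top-dimensional faces of the Thurston norm ball \cite{Th}. Pulling back to a finite cover multiplies the Thurston norm by the degree \cite[Corollary 6.13]{Ga}. We call an oriented surface \emph{taut} if it is norm minimizing and no nonempty union of its components is null-homologous. In a hyperbolic manifold, its components are then incompressible and have negative Euler characteristic. If the class of a norm minimizing surface lies in the closed cone over a face, then so does the class of each component.

The next statement collects consequences of geometrization, tameness, and the work of Agol, Wise, and Przytycki--Wise \cite{Ag1,Ag2,Wi,PW}. See \cite{AFW} for an account of all of them, \cite{CDW} for (2), and \cite{WZ} for (3).

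\begin{theorem}\label{virtual}
Let $X$ be irreducible, with at least one hyperbolic JSJ piece.
\begin{enumerate}
\item The group $\pi_1X$ is virtually RFRS. Each class in $H^1(X;\Q)$ pulls back to the closure of a fibered cone in some finite cover. There are finite covers with arbitrarily large $\beta_1$.
\item If $X$ is hyperbolic, a finitely generated subgroup of $\pi_1X$ that is not a virtual fiber subgroup is geometrically finite and is a retract of a subgroup of finite index.
\item Given a finite cover of each JSJ piece, there is a finite regular cover of $X$ whose restrictions to the pieces factor through the given covers.
\end{enumerate}
\end{theorem}

In an RFRS group, every nontrivial element is nonzero in the rational homology of some finite index subgroup containing it. We apply this at most twice for each torus and pass to a regular cover. In that cover, the fundamental group of every lift of a JSJ torus or boundary torus injects into $H$.

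\section{Fibered Classes in Every Hyperplane}\label{hyperplanes}

This section contains the geometric part of the argument.

\begin{definition}
A hyperbolic 3-manifold $Z$ is \emph{amply fibered} if $\beta_1(Z)\ge3$, the fundamental group of each boundary torus injects into $H$, and every $h\in H$ lies in the kernel of a fibered class.
\end{definition}

This property passes to finite covers, since we can push $h$ down and pull the fibered class back.

\begin{theorem}\label{ample}
Every hyperbolic 3-manifold has an amply fibered finite cover.
\end{theorem}

We first prove two lemmas. In both, $Z$ is hyperbolic with group $G$, and $\Sigma\subset Z$ is a connected taut surface whose class is not fibered. The lifts of $\Sigma$ to the universal cover $\widetilde Z$ are the edges of a dual tree.

\begin{lemma}\label{pair}
There is an integer $\ell$ with the following property. Among any $\ell$ consecutive edges of a geodesic in the dual tree there are two, $E$ and $E'$, for which there is a finite index subgroup $G_*\le G$ as follows. For each finite index subgroup $G'\le G_*$, the images $A,A'$ of $E,E'$ in $\widetilde Z/G'$ are such that $[A]$ and $-[A']$ lie in the closure of one fibered cone.
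\end{lemma}

\begin{proof}
The group $\pi_1\Sigma$ is not a virtual fiber subgroup. Otherwise all lifts of $\Sigma$ to some finite cover would be parallel to a fiber, and $[\Sigma]$ would be fibered. So $\pi_1\Sigma$ is geometrically finite and has finite height \cite{HW}. This means that, for some $k\ge1$, the stabilizers of any $k+1$ distinct lifts intersect in a trivial or parabolic group. That intersection lies in a surface group, so it is cyclic.

Put $\ell=4k+1$. Let $E_0,\dots,E_{4k}$ be the edges and $P_0,\dots,P_{4k}$ their stabilizers. An element fixing two edges fixes those between them, so $P_i\cap P_j$ is cyclic when $j-i\ge k$. There are $a<b<c$ such that $C=P_a\cap P_c$ has finite index in each of the cyclic groups $P_a\cap P_b$ and $P_b\cap P_c$. Indeed, take $(0,k,2k)$ if $P_0\cap P_{2k}\ne1$, take $(2k,3k,4k)$ if $P_{2k}\cap P_{4k}\ne1$, and take $(0,2k,4k)$ otherwise. Set $E=E_a$ and $E'=E_c$.

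Cyclic subgroups of surface groups are separable. Hence there are finite index subgroups $Q\le P_a$ and $Q'\le P_c$ with $Q\cap P_b=Q'\cap P_b=C$. Cut the tree at the midpoint of $E_b$. Elements of $Q\setminus C$ move the half containing $E'$ into the half containing $E$, and elements of $Q'\setminus C$ do the reverse. By ping-pong,
\[
U=\langle Q,Q'\rangle=Q*_CQ'.
\]
Suppose $U$ were a virtual fiber subgroup. The boundary curves of $\Sigma$ are parabolic, so a finite cover of $\Sigma$ would map properly and $\pi_1$-injectively to the fiber. Such a map has image of finite index on $\pi_1$, and this would make $\pi_1\Sigma$ a virtual fiber subgroup. So Theorem \ref{virtual}(2) gives a retraction $r:G_1\to U$, where $G_1$ has finite index in $G$.

Let $Q$ and $Q'$ act on the circle by convex cocompact Fuchsian uniformizations of the corresponding covers of $\Sigma$, using the given orientation for $Q$ and the opposite one for $Q'$. Any two hyperbolic elements of $\mathrm{PSL}_2\R$ are conjugate in $\mathrm{Homeo}^+(S^1)$. After conjugating one action we may therefore assume that the two agree on $C$. They then define an action of $U$, and through $r$ an action of $G_1$.

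Let $Z_1=\widetilde Z/G_1$. Its boundary groups are amenable, so the real bounded Euler class of this action determines a functional $\varepsilon$ on $H_2(Z_1,\partial Z_1;\R)$. Its value on a surface is the bounded Euler number of the restricted action. That number is multiplicative under finite covers and has absolute value at most $|\chi|$ (Milnor--Wood). For a uniformization it is $\pm|\chi|$ according to orientation; see \cite{BIW}. So $\varepsilon\le\|\cdot\|_T$, and the images $A_1,A_1'$ of $E,E'$ in $Z_1$ satisfy
\[
\varepsilon[A_1]=|\chi(A_1)|,\qquad\varepsilon[A_1']=-|\chi(A_1')|.
\]
Thus $A_1\ne A_1'$, and $A_1\cup-A_1'$ is norm minimizing.

By Theorem \ref{virtual}(1), the class of this surface pulls back to the closure of a fibered cone in a finite cover $\widetilde Z/G_*$. The same holds in every further finite cover. The preimage of the surface is norm minimizing, so the classes of its components lie in that closed cone. Two of these classes are $[A]$ and $-[A']$.
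\end{proof}

\begin{lemma}\label{flow}
Let $\psi$ be a fibered class that is nonzero on each component of $\partial\Sigma$, and suppose $[\Sigma]$ lies in the closure of the fibered cone of $\psi$. Let $\omega$ be the nonsingular closed form in the class $\psi$ given by the fibration. After an isotopy of $\Sigma$, there is a vector field $v$, tangent to $\partial Z$ and positively transverse to $\Sigma$, with $\omega(v)=1$.
\end{lemma}

\begin{proof}
This is Thurston's index count \cite{Th}. Make $\partial\Sigma$ transverse to the fibers. By the general position theorem of Roussarie and Thurston (see \cite[Section 9.5]{CC}), we may assume that all tangencies of $\Sigma$ with fibers are interior saddles. Suppose the orientations agree at $I_+$ of them and disagree at $I_-$. Then $-\chi(\Sigma)=I_++I_-$, while minus the relative Euler class of the fibration takes the value $I_+-I_-$ on $[\Sigma]$. On the closed fibered cone the latter functional is the Thurston norm, so $I_-=0$. Hence $\omega$ is nowhere opposite to the coorientation of $\Sigma$. The field $v$ therefore exists locally, and globally by a partition of unity.
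\end{proof}

\begin{proof}[Proof of Theorem \ref{ample}]
After passing to a finite cover, we may assume that $Z$ fibers, $\beta_1(Z)\ge3$, and the boundary groups inject into $H$. Fix a fibered cone. The Thurston norm is nondegenerate, so the closure of this cone is spanned by finitely many rational extreme rays, none of them fibered. Each ray contains the class of a connected taut surface $\Sigma_i$: take a component of a taut surface with class on the ray. Choose a rational class $\psi$ in the open cone that is nonzero on all components of all $\partial\Sigma_i$. Write
\[
\psi=\sum c_i[\Sigma_i],\qquad c_i\in\Q_{\ge0},\qquad c=\sum c_i.
\]
Let $\omega$ and $v_i$ be given by Lemma \ref{flow}. Let $\ell$ satisfy Lemma \ref{pair} for every $\Sigma_i$, and put $D=c\ell$.

In $\widetilde Z$, an orbit of $v_i$ crosses the lifts of $\Sigma_i$ positively, so the lifts it crosses form a geodesic in the dual tree. Up to the action of $G$, only finitely many $\ell$-tuples of lifts are crossed consecutively within time $2D$. Choose a normal subgroup $G'$ of finite index contained in the group $G_*$ of each such tuple, for every $i$. We claim that $Z'=\widetilde Z/G'$ is amply fibered.

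Suppose that no fibered class vanishes on $h\in H_1(Z';\Q)$. We keep the same names for objects pulled back to $Z'$, and scale $h$ so that $\psi(h)=1$. Then $\Sigma_i\cdot h\ge1/c$ for some $i$. Call a component $A$ of the preimage of $\Sigma_i$ \emph{positive} if $A\cdot h>0$. If $A$ and $A'$ are positive, then $[A]$ and $-[A']$ cannot lie in the closure of one fibered cone, since $h$ would change sign on that cone. Consequently:
\begin{itemize}
\item[$(*)$] if $\ell$ consecutive crossings of an orbit of $v_i$ are all with positive components, then they take time more than $2D$.
\end{itemize}

Let $\eta_A$ be the closed form dual to $A$ given by a bump function in a thin flow collar of $A$. Put
\[
\omega'=\omega-c\sum_{A\text{ positive}}\eta_A+D\sum_{A\text{ not positive}}\eta_A.
\]
Then $[\omega'](h)\le1-c\,\Sigma_i\cdot h\le0$.

Consider an orbit segment of duration $s$, and divide its crossings into consecutive blocks of $\ell$. In the integral of $\omega'-\omega$, each block contributes at least $-D$. A block contributes at least $0$ unless all its components are positive. By $(*)$, the integral of $\omega'$ is at least $s-D\cdot s/(2D)-O(1)$, uniformly over all segments.

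We now average, as in the theory of cross sections \cite{Fri}. For large $s$, the average $\omega''$ of the pullbacks of $\omega'$ under the flow over $[0,s]$ is cohomologous to $\omega'$ and satisfies $\omega''(v_i)>0$. Some rational convex combination of $\omega$ and $\omega''$ vanishes on $h$. It is positive on $v_i$, so it is nonsingular on both $Z'$ and $\partial Z'$. Its class is therefore fibered, which is a contradiction.
\end{proof}

\section{Covers with the Same First Betti Number}\label{flat}

Throughout this section $Z$ is amply fibered. A finite cover $Z'\to Z$ is \emph{flat} if $\beta_1(Z')=\beta_1(Z)$. In that case $K'=K\cap G'$, and $H'$ is a finite index subgroup of $H$. The cover is \emph{$m$-characteristic} if each of its boundary tori covers a boundary torus $T$ of $Z$ with group $m\cdot\pi_1T$. Our goal is Proposition \ref{cover}. We begin by finding characters that detect a given element of the Alexander module $K/K^{(1)}$.

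\begin{lemma}\label{root}
Let $g\in K\setminus K^{(1)}$. There is a primitive fibered class $\psi$, with fiber $S$ and monodromy $f$, such that the monic polynomial $q$ of least degree with $q(f)[g]=0$ in $H_1(S;\Q)$ has a root that is not a root of unity.
\end{lemma}

\begin{proof}
Let $\Lambda=\Z[H]$ and $\mathcal A=K/K^{(1)}=H_1(Z;\Lambda)$. For a primitive fibered class $\psi$ with fiber $S$, put $\Lambda_\psi=\Z[\ker\psi]\subset\Lambda$. Then $\mathcal A=H_1(S;\Lambda_\psi)$ is finitely generated over $\Lambda_\psi$.

It is also torsion-free over $\Lambda_\psi$. If $S$ has boundary, it lies in a free module. If $S$ is closed, it lies in the quotient of a free module by one vector. By duality, the entries of that vector generate the augmentation ideal. They have no common factor because $\ker\psi$ has rank at least two, so the quotient is torsion-free.

Let $\mathfrak p$ be an associated prime of the submodule of $\mathcal A$ generated by $[g]$. Then $\mathfrak p\cap\Lambda_\psi=0$ for every fibered $\psi$. Fix one primitive fibered class $\psi_0$, and write $H=\Z^{b-1}\times\langle t\rangle$ with $\ker\psi_0=\Z^{b-1}$ and $\psi_0(t)=1$. By finite generation, $\mathfrak p$ contains a monic polynomial in $t$ over $\Lambda_{\psi_0}$. So $\mathfrak p$ has height one. Thus $\mathfrak p=(P)$, where $P$ is irreducible and its leading coefficient in $t$ is a unit.

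For $1\ne h\in H$, the element $h-1$ lies in some $\Lambda_\psi$, since $Z$ is amply fibered. Hence $P$ does not divide $h-1$. By Boyd's theorem \cite{Bo}, an integer Laurent polynomial of Mahler measure one is a unit times a product of cyclotomic polynomials evaluated at monomials. So $P$ has Mahler measure greater than one. (Liu \cite{Li} also uses Mahler measure to obtain homological eigenvalues off the unit circle.) By Jensen's formula, the set $\Omega$ of $\xi\in(S^1)^{b-1}$ for which $P(\xi,t)$ has a root of modulus greater than one is nonempty. It is also open.

The module $\mathcal A$ lies in $\mathcal A^+=H_1(Z,\mathrm{pt};\Lambda)$, and $[g]$ survives localization at $(P)$. We use the structure theorem over the discrete valuation ring $\Lambda_{(P)}$ and clear denominators. This gives a homomorphism
\[
u:\mathcal A^+\to\Lambda/(P^e),\qquad u[g]=P^iR,\quad i<e,\quad P\nmid R.
\]
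A primitive fibered class $\psi$ induces a map $\Lambda\to\Z[x^{\pm1}]$, written $P\mapsto P_\psi$. Under this map,
\[
\mathcal A^+\otimes_\Lambda\Z[x^{\pm1}]=H_1(Z,\mathrm{pt};\Z[x^{\pm1}])\supset H_1(S;\Z),
\]
with $x$ acting as the monodromy. If $P_\psi\ne0$, applying $u$ to the equation $q(x)[g]=0$ shows that $P_\psi$ divides $qR_\psi$. It therefore suffices to find such a $\psi$ and a root of $P_\psi$ of modulus greater than one that is not a root of $R_\psi$.

The ideal $(P,R)$ contains a nonzero element of $\Lambda_{\psi_0}$. Choose a point $\xi\in\Omega$ of finite order at which this element does not vanish. Write $\xi=(\zeta^{k_1},\dots,\zeta^{k_{b-1}})$ with $\zeta^N=1$. There is $w_0$ with $\operatorname{Re}w_0>0$ and $P(\xi,e^{w_0})=0$, and then $R(\xi,e^{w_0})\ne0$. For large multiples $k$ of $N$, the class $\psi=(k_1,\dots,k_{b-1},k)$ is fibered. As $k\to\infty$,
\[
P_\psi(\zeta e^{w/k})\to P(\xi,e^w),\qquad R_\psi(\zeta e^{w/k})\to R(\xi,e^w),
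\]
locally uniformly in $w$. Hurwitz's theorem gives the required root $\zeta e^{w/k}$, with $w$ near $w_0$. If $\psi$ is $d$ times a primitive class, we replace it by that class and the root by its $d$th power.
\end{proof}

\begin{lemma}\label{char}
Let $g$ and $\psi$ be as in Lemma \ref{root}, and let $M\ge1$. There are a prime $p$, a multiple $m$ of $p$ coprime to $M$, and a homomorphism from $\psi^{-1}(m\Z)\le G$ to $\Z/p$ that is nonzero on every $G$-conjugate of $g$.
\end{lemma}

\begin{proof}
Let $\theta$ be a root of $q$ that is not a root of unity. By the multiplicative group case of Perucca's theorem \cite{Pe}, the primes of $\Q(\theta)$ modulo which $\theta$ has order coprime to $M$ contain a set of positive density. Infinitely many of them have degree one. So for arbitrarily large $p$, the polynomial $q$ has a root $\lambda\in\mathbb F_p^*$ whose order $m_0$ is coprime to $M$.

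Take $p>\max(M,\beta_1(S))$, and so large that the $f$-invariant subspace of $H_1(S;\mathbb F_p)$ generated by $[g]$ is $\mathbb F_p[x]/(q)$. On this subspace define a functional by $a(f^i[g])=\lambda^i$. Extend $a$ to $H_1(S;\mathbb F_p)$ so that it vanishes on all primary components of $f$ other than that of $\lambda$. Then $a\circ(f-\lambda)^p=0$, that is, $a\circ f^p=\lambda a$. For $m=pm_0$ we get $a\circ f^m=a$. Hence $a$ extends to $\psi^{-1}(m\Z)=\pi_1S\rtimes m\Z$. Every conjugate of $g$ has class $f^i[g]$ for some $i\in\Z$, so $a$ is nonzero on it.
\end{proof}

Next we locate the characters that could create new homology in a cover.

\begin{lemma}\label{laurent}
For each character $\alpha$ of $G$ there is a finite set $\mathcal L_\alpha$ of subgroups of $H$ with the following properties.
\begin{enumerate}
\item Each has rank at least two, and no fibered class vanishes on it.
\item If $\nu$ is a character of $H$ and $H_1(Z;\C_{\alpha\nu})\ne0$, then $\nu$ is trivial on some member of $\mathcal L_\alpha$.
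\end{enumerate}
\end{lemma}

\begin{proof}
The set $V$ of all $\nu\in\operatorname{Hom}(H,\C^*)$ with $H_1(Z;\C_{\alpha\nu})\ne0$ is Zariski closed. By Laurent's theorem \cite{La}, its points of finite order lie in finitely many cosets $\nu_0\mathbb T\subset V$, where $\mathbb T$ is a subtorus and $\nu_0$ has finite order. For each coset, let $L\le H$ be the subgroup on which $\nu_0$ and all of $\mathbb T$ are trivial. These subgroups satisfy (2).

If an integral fibered class $\psi$ vanished on $L$, then $V$ would contain $\nu_0z^\psi$ for every $z\in\C^*$. But the Wang sequence of the fibration shows that only finitely many of these points lie in $V$. Finally, every subgroup of rank at most one is killed by a fibered class, so $L$ has rank at least two.
\end{proof}

Let $\mathcal L$ consist of $H$, the images of the boundary groups, and the members of $\mathcal L_1$. All of these satisfy Lemma \ref{laurent}(1). Call a homomorphism $\Psi:H\to\Z^2$ \emph{$m$-admissible} if it maps every member of $\mathcal L$ onto $(\Z/m)^2$. This condition depends only on the reductions of $\Psi$ modulo the primes dividing $m$. We also regard $\Psi$ as a homomorphism on $G$.

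\begin{lemma}\label{abelian}
If $\Psi$ is $m$-admissible, then $\Psi^{-1}(m\Z^2)\le G$ defines a flat $m$-characteristic cover with the same group $K$. Every integral fibered class is the first coordinate of some $\Psi$ that is $m$-admissible for all $m$ coprime to an integer $M_\Psi\ge1$.
\end{lemma}

\begin{proof}
A nontrivial character $\nu$ of the deck group $(\Z/m)^2$ is nontrivial on each member of $\mathcal L_1$. Hence $H_1(Z;\C_\nu)=0$, and the cover is flat. It is $m$-characteristic because every epimorphism $\Z^2\to(\Z/m)^2$ has kernel $m\Z^2$. For the last assertion, a generic second coordinate makes $\Psi(L)$ of finite index in $\Z^2$ for all $L\in\mathcal L$. Let $M_\Psi$ be the product of these indices.
\end{proof}

\begin{proposition}\label{cover}
Let $\mathcal B\subset K\setminus K^{(1)}$ be finite and let $M\ge1$. There are integers $m$ and $m'$ coprime to $M$ for which the following exist.
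\begin{enumerate}
\item A flat $m$-characteristic cover $Z^\circ$ of $Z$ with $K^\circ=K$, and a character $\alpha$ of $G^\circ$ of order dividing $m$ that is nontrivial on every $G$-conjugate of every element of $\mathcal B$.
\item A flat $m'$-characteristic cover $Z^\bullet$ of $Z$ with $K^\bullet=K\cap\ker\alpha$.
\end{enumerate}
\end{proposition}

\begin{proof}
We may assume $\mathcal B\ne\emptyset$. For each $g\in\mathcal B$ in turn, take $\psi_g$ from Lemma \ref{root} and complete it to $\Psi_g$ by Lemma \ref{abelian}. Then take $p_g$ and $m_g$ from Lemma \ref{char}, with $m_g$ coprime to $M$, to $M_{\Psi_g}$, and to the integers $m_{g'}$ already chosen. Put $m=\prod m_g$ and $d=\prod p_g$.

Choose $\Psi$ congruent to $\Psi_g$ modulo $m_g$ for all $g$. It is $m$-admissible. The group $G^\circ=\Psi^{-1}(m\Z^2)$ lies in each $\psi_g^{-1}(m_g\Z)$. So the homomorphisms of Lemma \ref{char} combine to give $a:G^\circ\to\Z/d$. The character $\alpha=\exp(2\pi ia/d)$ proves (1).

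The cover defined by $\ker\alpha$ need not be flat, so we twist $\alpha$ by characters of large order. Apply Lemma \ref{laurent} to $Z^\circ$ and to $\alpha^k$ for $0<k<d$. This gives a finite set $\mathcal L^\circ$ of subgroups of $H^\circ\le H$, each of rank at least two. After adding to $\Psi$ a generic element of $m\operatorname{Hom}(H,\Z^2)$, we may assume that $\Psi$ has rank two on each of them. This changes neither $G^\circ$ nor admissibility. For $N\ge2$ define
\[
\pi=\Psi/m+(d^{N-1}a,0):G^\circ\longrightarrow(\Z/d^N)^2,\qquad G^\bullet=\ker\pi.
\]

Modulo $d$ the map $\pi$ equals $\Psi/m$. Since $d$ divides $m$, admissibility shows that $\pi$ is onto, and also onto on each boundary group $m\cdot\pi_1T$. Thus $Z^\bullet$ is an $m'$-characteristic cover of $Z$, where $m'=md^N$. Moreover $K\cap G^\bullet=K\cap\ker\alpha$. It remains to prove that $Z^\bullet\to Z^\circ$ is flat for large $N$.

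The character of $(\Z/d^N)^2$ indexed by $(k,l)\ne0$ pulls back under $\pi$ to $\alpha^k\nu$, where $\nu$ is its pullback under $\Psi/m$. We must show that $H_1(Z^\circ;\C_{\alpha^k\nu})=0$.

If $d$ divides $k$, then $\alpha^k=1$, and $\nu$ is a nontrivial character of $G^\circ/\Psi^{-1}(md^N\Z^2)$. This is the deck group of a flat cover, because $\Psi$ is $md^N$-admissible. So the homology vanishes.

If $d$ does not divide $k$, then $(k,l)$ has order at least $2^N$, since $d$ is squarefree. If the homology were nonzero, $\nu$ would be trivial on some $L\in\mathcal L^\circ$. The order of $(k,l)$ would then be at most the index of $(\Psi/m)(L)$ in $\Z^2$. These indices are finite and independent of $N$, so this is impossible for large $N$.
\end{proof}

\section{Lowering the Order}\label{lower}

We now prove part (2) of Theorem \ref{main} for hyperbolic manifolds, with enough control on the boundary to glue later.

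Let $Z$ be amply fibered. For each top-dimensional face of the Thurston norm ball, choose a taut surface $F$ whose class lies in the open cone over that face. Let $Y$ be $Z$ cut along $F$, and let $F_\pm\subset\partial Y$ be the two copies of $F$. Every component of $Y$ meets both $F_+$ and $F_-$. So each pair $(Y,F_\pm)$ has the homotopy type of a relative 2-complex with $H_0=0$. Its Euler characteristic is zero.

\begin{definition}
A left $\Z K$-module $\mathcal M$ is \emph{sharp} if $H_2(Y,F_\pm;\Ind_K^G\mathcal M)=0$ for all the chosen surfaces and both signs. For $j\ge1$, the manifold $Z$ \emph{has level $j$} if $\Z[K/K^{(j)}]$ is sharp. It \emph{has level $0$} if $\C_\alpha$ is sharp for some character $\alpha$ of $G$.
\end{definition}

Let $\partial$ be the block sum of the second boundary matrices of all these pairs. It is a matrix over $\Z G$. The module $\mathcal M$ is sharp exactly when $\partial$ acts injectively on column vectors over $\Ind_K^G\mathcal M$.

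In a flat cover $Z'$ we always use the preimages of the chosen surfaces. They are norm minimizing. Since the Thurston norm is only rescaled, their classes again meet the open cones over all top-dimensional faces. By Shapiro's lemma,
\begin{equation}\label{shapiro}
\mathcal M\text{ is sharp for }Z'\iff\Ind_{K'}^K\mathcal M\text{ is sharp for }Z.
\end{equation}
In particular, a flat cover with $K'=K$ has every level that $Z$ has.

\begin{lemma}\label{start}
The manifold $Z$ has level $j$ for some $j$.
\end{lemma}

\begin{proof}
Herrmann \cite[Section 1]{Her} proved that the $\ell^2$-Betti numbers of $(Y,F_\pm)$ vanish when $F$ is norm minimizing and incompressible, without sphere or disc components. So $\partial$ is injective over $\ell^2G$.

Since $K$ is free, the subgroups $K^{(j)}$ have trivial intersection. The quotients $\Gamma_j=G/K^{(j)}$ are amenable. By the approximation theorem \cite{Sc}, the von Neumann dimension of the kernel of $\partial$ over $\ell^2\Gamma_j$ tends to zero. This dimension is an integer, namely the rank of the kernel over the Ore domain $\Z\Gamma_j$ (see \cite{FL}). So the rank is zero for large $j$. The kernel lies in a free module, so it vanishes.
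\end{proof}

The next lemma shows that sharpness depends on only finitely many elements of the Alexander module.

\begin{lemma}\label{descent}
Suppose $Z$ has level $j+1$, where $j\ge0$. There are a finite set $\mathcal B\subset K\setminus K^{(1)}$ and an integer $M$ with the following property. Let $\alpha$ be a character of $K$, of order coprime to $M$, that is nontrivial on all $G$-conjugates of elements of $\mathcal B$. If $j=0$, then $\C_\alpha$ is sharp. If $j\ge1$, then $\Z[K/(\ker\alpha)^{(j)}]$ is sharp.
\end{lemma}

\begin{proof}
Let $\mathcal M$ be the module in question. The group $K^{(j+1)}$ acts trivially on it. The matrix $\partial$ is injective over $\Z\Gamma_{j+1}$, so it has a left inverse over the quotient field. Clearing denominators gives $\partial'\partial=cI$ over $\Z\Gamma_{j+1}$, with $c\ne0$. It suffices to show that $c$ acts injectively on $\Ind_K^G\mathcal M$.

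Both the ring and this module are graded by $H$. Choose a translation invariant total order on $H$. Write the top homogeneous part of $c$ as $c_0\gamma$, where $\gamma\in\Gamma_{j+1}$ and
\[
c_0=\sum_{i=1}^sn_iw_i,\qquad 0\ne n_i\in\Z,
\]
with the $w_i\in K$ distinct modulo $K^{(j+1)}$. Comparing top homogeneous parts, we see that it suffices for every $G$-conjugate of $c_0$ to act injectively on $\mathcal M$. The hypothesis on $\alpha$ is invariant under conjugation by $G$, so we need only treat $c_0$ itself.

Fix a free basis of $K$. Put $\mathcal B_j=\{w_i^{-1}w_k:i\ne k\}$. For $i=j,\dots,1$, let $\mathcal B_{i-1}$ consist of those subwords of elements of $\mathcal B_i$ that do not lie in $K^{(i)}$. Thus $\mathcal B_i\subset K\setminus K^{(i+1)}$ for all $i$. Take $\mathcal B=\mathcal B_0$ and $M=s!$.

Suppose $j=0$. Then $c_0$ acts by the scalar $\sum n_i\alpha(w_i)$. If this sum vanished, Mann's theorem \cite{Ma} on vanishing sums of roots of unity would give $i\ne k$ with $\alpha(w_i^{-1}w_k)^{s!}=1$. This contradicts the hypothesis on $\alpha$.

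Suppose $j\ge1$, and put $R=\ker\alpha$. We use the criterion behind the Magnus embedding. If $N$ is normal in $K$, a word lies in $[N,N]$ exactly when its path in the Cayley graph of $K/N$ is zero as a 1-chain.

We claim that $R^{(i)}$ is disjoint from $\mathcal B_i$. For $i=0$ this is the hypothesis. Assume it for $i-1$, and let $w\in\mathcal B_i$. Two initial segments of $w$ that agree modulo $R^{(i-1)}$ differ by a subword outside $\mathcal B_{i-1}$, so they also agree modulo $K^{(i)}$. If the 1-chain of $w$ vanished for $K/R^{(i-1)}$, it would therefore vanish for $K/K^{(i)}$. This would give $w\in K^{(i+1)}$, which is false. The claim follows.

By the claim, $c_0$ is nonzero in $\Z[K/R^{(j)}]$. The group $K/R^{(j)}$ is solvable. It is torsion-free, as is $K/[N,N]$ for every normal subgroup $N$ of a free group \cite{Hi}. Its group ring is therefore a domain \cite{KLM}, and $c_0$ acts injectively.
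\end{proof}

\begin{theorem}\label{pieces}
Let $Z_1,\dots,Z_r$ be amply fibered. For some $m$ there are $m$-characteristic covers $Z_v'\to Z_v$ and characters $\alpha_v$ of $\pi_1Z_v'$ such that $\tau^{\alpha_v}(Z_v')$ is defined and
\[
\deg_\psi\tau^{\alpha_v}(Z_v')=\|\psi\|_T\qquad\text{for all }\psi\in H^1(Z_v';\Z).
\]
\end{theorem}

\begin{proof}
Each $Z_v$ has some level by Lemma \ref{start}. Suppose $Z_v$ has level $j+1$. Take $\mathcal B$ and $M$ from Lemma \ref{descent}. For each $w\ne v$, choose $\Psi_w$ on $Z_w$ by Lemma \ref{abelian}. Apply Proposition \ref{cover} to $Z_v$, the set $\mathcal B$, and the integer $M\prod_wM_{\Psi_w}$.

Replace $Z_v$ by $Z_v^\circ$ if $j=0$, and by $Z_v^\bullet$ if $j\ge1$. By Lemma \ref{descent} and \eqref{shapiro}, this flat cover has level $j$. It is $m_1$-characteristic for some $m_1$ coprime to all the $M_{\Psi_w}$. Replace every other $Z_w$ by the $m_1$-characteristic cover of Lemma \ref{abelian}, which retains its level. All the new manifolds are amply fibered, so we can repeat. After finitely many steps we have covers of level $0$ that are $m$-characteristic for a common $m$.

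It remains to compute the degrees for a manifold $Z$ of level $0$, with character $\alpha$. Let $\mathbb K$ be the quotient field of $\C[H]$, with $g$ acting by $\alpha(g)g$. For each chosen surface, $H_2(Y,F_\pm;\mathbb K)=0$. Since $H_0$ and the Euler characteristic also vanish, both inclusions induce isomorphisms
\[
\iota_\pm:H_*(F;\mathbb K)\to H_*(Y;\mathbb K).
\]
Let $\psi$ be dual to $F$, and twist the coefficients further by $t^\psi$. The map $\iota_+-t\iota_-$ in the Mayer--Vietoris sequence is injective in every degree. Hence it presents $H_i(Z;\mathbb K[t^{\pm1}])$, and the order of this module has degree $\dim H_i(F;\mathbb K)$. The alternating product of the orders is the torsion, which is obtained from $\tau^\alpha$ by the substitution $h\mapsto ht^{\psi(h)}$. So $\tau^\alpha$ is defined and
\[
\deg_\psi\tau^\alpha=-\chi(F)=\|\psi\|_T.
\]

By Proposition \ref{torsion}, the function $\psi\mapsto\|\psi\|_T-\deg_\psi\tau^\alpha$ is nonnegative and concave on the closed cone over each top-dimensional face. It vanishes at an interior point of that cone, so it vanishes on all of it.
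\end{proof}

\section{Equality with the Thurston Norm}\label{equality}

We can now assemble the pieces and prove the main result.

\begin{theorem}\label{main}
Let $X\ncong S^1\times D^2$ be an irreducible 3-manifold with infinite fundamental group and empty or toroidal boundary. Then $X$ has a finite cover $X'$ with the following properties.
\begin{enumerate}
\item $\db_n(\psi)=\|\psi\|_T$ for all $n\ge1$ and all $\psi\in H^1(X';\Z)$.
\item There is a character $\alpha:H_1(X';\Z)\to\C^*$ of finite order such that $\deg_\psi\tau^\alpha(X')=\|\psi\|_T$ for all $\psi\in H^1(X';\Z)$.
\end{enumerate}
\end{theorem}

\begin{proof}
\emph{Case 1: $X$ has a hyperbolic JSJ piece.} We cut each cover of $X$ along the preimage of the JSJ tori. By Theorem \ref{virtual}, the remark after it, and Theorem \ref{ample}, there is a finite cover $X_0$ such that:
\begin{itemize}
\item $X_0$ fibers over the circle;
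\item the group of each boundary torus of each piece injects into $H_1(X_0;\Q)$;
\item each piece is either amply fibered or a product $B\times S^1$.
\end{itemize}
These conditions persist in finite covers.

We first prove (2). If $X_0$ is hyperbolic, this is Theorem \ref{pieces}. So assume it is not, and apply that theorem to its hyperbolic pieces. In a product piece, $B$ has at least two boundary components by the second condition. The cover defined by $H_1(B\times S^1;\Z/m)$ is therefore $m$-characteristic. As in Hempel \cite{Hem}, take copies of all these covers so that the total degree over each piece is the same, and match their boundary tori. Let $X_1$ be a component of the result.

Each piece $Z_v$ of $X_1$ carries a character $\alpha_v$, which we take to be trivial on the product pieces. On a hyperbolic piece, $\tau^{\alpha_v}$ is a Laurent polynomial. Each face of its Newton polytope, including the whole polytope, determines a nonzero polynomial consisting of the terms on that face. Characters are Zariski dense in $\operatorname{Hom}(H_v,\C^*)$, so there is one at which none of these polynomials vanishes. After multiplying $\alpha_v$ by it, the coefficients on each face have nonzero sum.

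It follows that, for any nonzero homomorphism from $H_v$ to a free abelian group $H'$, the Newton polytope of the image of $\tau^{\alpha_v}$ is the image of its Newton polytope. This nonzero polynomial is the torsion of $Z_v$ over $\C(H')$. To see this, compute both torsions as a Fox determinant divided by $\alpha_v(x)x-1$, for a generator $x$ that survives in $H'$. Therefore
\begin{equation}\label{robust}
\deg_\psi\tau^{\alpha_v}(Z_v;\C(H'))=\|\psi|_{Z_v}\|_T\qquad\text{for all }\psi:H'\to\Z.
\end{equation}

Next we make the characters match. Coorient each decomposing torus $T$ of $X_1$, say from $Z_v$ to $Z_w$. The character $\alpha_v\alpha_w^{-1}$ of $\pi_1T$ extends to a character $\nu_T$ of $H_1(X_1;\Z)/\text{torsion}$, because $\pi_1T$ injects into this group. Let $\mathcal V$ be the finite group generated by the $\nu_T$. For each $T$ and each $\nu\in\mathcal V$, glue $Z_v\times\{\nu\}$ to $Z_w\times\{\nu\nu_T\}$ along $T$. Let $X'$ be a component of the resulting cover of $X_1$. The characters $\alpha_v\nu$ on the pieces $Z_v\times\{\nu\}$ agree on the tori. By the Mayer--Vietoris sequence they extend to a character $\alpha$ of $\pi_1X'$.

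Now let $H'=H_1(X';\Z)/\text{torsion}$. Each $\nu$ pulls back to a character of $H'$, so twisting by $\nu$ is an automorphism of $\C[H']$ that preserves degrees. All the tori, and the fibers of all product pieces, are nontrivial in $H'$. By \eqref{robust}, \eqref{seifert} and the gluing formulas, $\tau^\alpha(X')$ is defined and
\[
\deg_\psi\tau^\alpha(X')=\sum_{\text{pieces }Z}\|\psi|_Z\|_T=\|\psi\|_T.
\]
This proves (2).

To prove (1), let $G=\pi_1X'$. Since $X'$ fibers and $\beta_1(X')\ge2$, we have $G_r^{(2)}=[K,K]\subset\ker\alpha$. For $n\ge1$, the rule $g\mapsto\alpha(g)g$ is therefore an automorphism of $\C\Gamma_n$. It preserves degrees and carries the untwisted chain complex to the twisted one. Proposition \ref{torsion} and \eqref{harvey} now give
\[
\|\psi\|_T=\deg_\psi\tau^\alpha\le\deg_\psi\tau_n^\alpha=\deg_\psi\tau_n^1\le\db_n(\psi)\le\|\psi\|_T.
\]

\emph{Case 2: $X$ has no hyperbolic JSJ piece.} If $X$ is covered by a torus bundle or by $T^2\times I$, take that cover and $\alpha=1$. Every nonzero class is fibered with fiber of Euler characteristic zero, so all the quantities in the theorem vanish.

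Otherwise $X$ has a finite cover $X_0$ that splits along tori into oriented circle bundles over orientable surfaces of genus at least two, with the two fibers on each torus linearly independent (see \cite{LW,AFW}). Choose a nonseparating curve in each base. Let $\sigma\in H^1(X_0;\Z)$ be dual to the union of the vertical tori over these curves.

For (2) we argue as in \cite{Na}. Let $p$ be a prime that divides none of the intersection numbers of adjacent fibers. Let $X'$ be the $p$-fold cyclic cover given by $\sigma$. Each piece has connected preimage, and each of its boundary tori lifts to $p$ copies. On each such torus in $X_0$, choose a homomorphism to $\Z/p$ taking the value $1$ on the adjacent fibers, and pull it back to $X'$.

These homomorphisms extend over each piece of $X'$ with value $1$ on the fiber. Indeed, the obstruction is the sum of their values on the boundary of a section, or the Euler number if the piece is closed. In either case it has been multiplied by $p$. We obtain a character $\alpha$ that is nontrivial on all fibers, and (2) follows from \eqref{seifert} and the gluing formulas.

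For (1), choose a class $\sigma'$ on $X'$ in the same way, and consider its infinite cyclic cover. The pieces of that cover are products $\widetilde B\times S^1$ with $\widetilde B$ connected and noncompact. So the boundary circles of $\widetilde B$ are independent in homology. The preceding construction, with values in $\Q$, now has no obstruction. It gives a homomorphism $\ker\sigma'\to\Q$ that is nonzero on all fibers.

For $G=\pi_1X'$ we have $G_r^{(1)}\subset\ker\sigma'$, so this homomorphism kills $G_r^{(2)}$. Thus every fiber is nontrivial in $\Gamma_n$ for $n\ge1$. By \eqref{seifert} and the gluing formulas, $\deg_\psi\tau_n^1=\|\psi\|_T$. Now (1) follows from Proposition \ref{torsion}(2) and \eqref{harvey}.
\end{proof}

\section{Failure at Order Zero}\label{example}

We finish by showing that Theorem \ref{main}(1) does not extend to $n=0$. The quadratic identity below is of the kind used to obstruct virtual fibering of graph manifolds \cite{LW,BS}.

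\begin{theorem}\label{zero}
There is a closed aspherical 3-manifold in every finite cover of which $\db_0$ vanishes identically and the Thurston norm does not.
\end{theorem}

\begin{proof}
Let $B$ have genus two and two boundary components. Let $X_1$ and $X_2$ be copies of $B\times S^1$, with fibers $h_1$ and $h_2$. Denote the oriented boundary curves of $B\times\{1\}$ by $a_\pm$ in $X_1$ and by $b_\pm$ in $X_2$. Glue along two tori $T_\pm$ by
\[
a_\pm=\pm h_2,\qquad b_\pm=\pm h_1-h_2.
\]
Both gluings reverse orientation, so we obtain a closed, orientable, aspherical manifold $X$. There is a class $\psi$ with $\psi(h_1)=1$ and $\psi(h_2)=0$, and its Thurston norm is $4$. Hence the norm is nonzero in every finite cover $X'$.

Let $\phi\in H^1(X';\Q)$. For a piece $P$ of $X'$, let $x_P$ be the value of $\phi$ on its fiber divided by the covering degree of that fiber. For a decomposing torus $T$ of $X'$, let $d_T$ be its covering degree, and put $\epsilon_T=\pm1$ according as it covers $T_\pm$. Let $y_T$ and $z_T$ be the numbers $x_P$ for the adjacent pieces over $X_1$ and $X_2$ respectively.

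The class $\phi$ vanishes on the boundary of the preimage of $B\times\{1\}$ in $P$. This gives
\[
\sum_{T\subset\partial P}d_T\epsilon_Tz_T=0\quad(P\text{ over }X_1),\qquad
\sum_{T\subset\partial P}d_T(\epsilon_Ty_T-z_T)=0\quad(P\text{ over }X_2).
\]
Multiply each equation by $x_P$, sum each family, and subtract. The result is $\sum_Td_Tz_T^2=0$. So the fiber of every piece over $X_2$ is trivial in $H'=H_1(X';\Z)/\text{torsion}$.

Let $P=B'\times S^1$ be such a piece, where $B'$ has genus $g\ge2$ and $b$ boundary components. Take coefficients in the quotient field of $\Z[H']$. The fiber acts trivially, so $H_2(P)\cong H_1(B')$ has dimension at least $2g-2+b$. The kernel of $H_2(P)\to H_2(X')$ lies in the image of $H_2(\partial P)$, which has dimension at most $b$. Hence $H_2(X')\ne0$. By duality $r_0(X')>0$, so $\db_0$ vanishes identically on $H^1(X';\Z)$.
\end{proof}

\end{document}
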